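\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\HN}{{\sf HN}}
\newcommand{\HS}{{\sf HS}}
\newcommand{\cO}{\mathcal O}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\proj}{(\mathrm{proj})}
\newcommand{\wt}{\widetilde}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\eop}{\quad$\blacksquare$}
\newcommand{\sect}[1]{\bigskip\bigskip\begin{flushleft}{\bf #1}\end{flushleft}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Brou\'e's abelian defect group\\[2pt]
conjecture for the Harada-Norton group \HN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule
\smallskip
{\small
\noindent{\bf Abstract}

\smallskip\noindent
Koshitani and M\"uller proved that the $3$-block of the Harada-Norton group
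with defect group $C_3\times C_3$ is Puig equivalent to the principal $3$-block
of the Higman-Sims group. They deduced Brou\'e's abelian defect group
conjecture for \HN. We give a short proof of their theorem. It rests on a
criterion for a stable equivalence to preserve simple modules, which only
compares dimensions of endomorphism rings. For trivial source modules these
are norms of ordinary characters. The proof uses neither the decomposition
matrix of \HN\ nor any computation with modules or permutations.

\medskip\noindent
{\it Keywords:} Brou\'e's conjecture; Puig equivalence; trivial source module;
Harada-Norton group}
\smallskip
\hrule

\sect{1. Introduction and notation}

\noindent
Two conjectures predict how a block with abelian defect groups is related to
its Brauer correspondent. The terms are explained in {\bf 1.8}.

\hd{1.1.Conjecture} (Brou\'e \cite{Br1}){\bf.}
{\it A block algebra of $\cO G$ with an abelian defect group $P$ is derived
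equivalent to its Brauer correspondent in $\cO N_G(P)$.}

\hd{1.2.Conjecture} (Rickard \cite{Ri}){\bf.}
{\it The two block algebras in {\bf 1.1} are splendidly Rickard equivalent.}

\bigskip\noindent
Both are known for principal $3$-blocks with defect group $C_3\times C_3$
\cite{KK}. The case of the Higman-Sims group \HS\ is due to Okuyama
\cite{Ok1,Ok2}; see also \cite{CR}. The Harada-Norton group \HN\ has one
non-principal block with this defect group. Our aim is to reprove the
following results of Koshitani and M\"uller \cite{KM} about it.

\hd{1.3.Theorem.}
{\it Let $(\mathcal K,\cO,k)$ be a $3$-modular system which splits all
subgroups of $G=\HN$. Let $A$ be the block algebra of $\cO G$ with defect group
$P\cong C_3\times C_3$, and let $B$ be its Brauer correspondent in
$\cO N_G(P)$. Then $A$ and $B$ are splendidly Rickard equivalent.}

\bigskip\noindent
As in \cite{KM}, this is reduced to Okuyama's theorem by the next result, which
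is where the work lies.

\hd{1.4.Theorem.}
{\it The block algebra $A$ in {\bf 1.3} is Puig equivalent to the principal
block algebra $A'$ of $\cO\HS$.}

\hd{1.5.Corollary.}
{\it Conjectures {\bf 1.1} and {\bf 1.2} hold for every block of \HN, at every
prime.}

\hd{1.6.Starting point and strategy.}
The only earlier proof known to us is that of \cite{KM}. It starts from the
decomposition matrix of $A$, found in \cite{HMNT}. It determines the Green
correspondents of all seven simple $A$-modules, shows that their diagrams fix
them up to isomorphism, and matches them with those for \HS. This takes a
permutation representation on $1140000$ points, computations of submodule
lattices, and a long case analysis.

We keep the frame of that proof. We glue local Morita equivalences to get a
stable equivalence $F$ from $A'$ to $A$, we test $F$ on trivial source modules,
and we finish with a theorem of Linckelmann. The subgroups of \HN\ from which
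we induce also occur in \cite{KM}. Two observations remove the rest.

First, one can see that $F$ preserves simple modules without knowing their
Green correspondents. By {\bf 2.6} it suffices to compare the dimensions of the
endomorphism rings of two trivial source modules and of their images. These
dimensions are $3$ and $4$ on both sides.

Secondly, in each block three simple modules come from three of the four linear
characters of the inertial quotient. Any two $3$-element subsets of a group of
order $4$ are translates of each other. So a twist aligns the two triples, and
we need not find out which character is which, as is done in
\cite[4.10--4.12]{KM}.

Twisting by linear characters is taken from \cite[2.8]{KKW2} and \cite{KM}.
The second step in the proof of {\bf 2.6} is a form of the stripping-off method
of \cite[1.11]{KKW1} and \cite[A.1]{KMN}. The third step is in the spirit of
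Brou\'e's character criterion for Morita equivalences \cite{Br2}.

\hd{1.7.Contents.}
The criterion is proved in \S2. In \S\S3--5 we treat \HN\ and \HS\ together,
and determine their local structure and the characters of some trivial source
modules. The criterion is applied in \S6, and \S7 concludes.

Apart from general block theory, the proof of {\bf 1.4} quotes only character
data. These are entries of the Atlas \cite{Atlas}, the induced characters
listed in {\bf 4.2}, and part of the decomposition matrix of \HS. No lemma of
\cite{KM} is used. That $A$ and $A'$ have the same decomposition matrix is now
a consequence of the proof.

\hd{1.8.Notation.}
We follow \cite{NT} and \cite{Th}. Throughout, $(\mathcal K,\cO,k)$ is a
splitting $p$-modular system, and modules are finitely generated right modules.
We write $[X,Y]=\dim_k\Hom(X,Y)$, $P(S)$ for the projective cover of $S$, $X^*$
for the contragredient of $X$, and $X(Q)$ for the Brauer construction. A module
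is {\it projective-free} if it has no non-zero projective summand. If $X$ is
projective-free and $S$ is simple, then $\Hom(X,S)=\sHom(X,S)$, the space of
morphisms in the stable category. A {\it trivial source module} is an
indecomposable $p$-permutation module.

A $(kH,kG)$-bimodule $M$ is a $k[H\times G]$-module via $m(h,g)=h^{-1}mg$, and
$M^\vee$ is its $k$-dual, viewed as a $(kG,kH)$-bimodule. Suppose that $P$ is a
$p$-subgroup of both groups, with diagonal $\Delta P$. We call $M$
{\it splendid} if it is a $\Delta P$-projective $p$-permutation module; likewise
over $\cO$. For blocks with common defect group $P$, a {\it Puig equivalence} is
a Morita equivalence induced by a splendid bimodule. Equivalently, the source
algebras are isomorphic as interior $P$-algebras \cite[Theorem 4.1]{Li2}. A
{\it splendid Rickard equivalence} is a derived equivalence induced by a bounded
complex of splendid bimodules and its dual.

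\sect{2. Preliminaries}

\noindent
We begin with four known results.

\hd{2.1.Lemma} (Scott, see \cite[II, \S12]{La}){\bf.}
{\it A $p$-permutation $kG$-module $X$ lifts uniquely to a $p$-permutation
$\cO G$-lattice. Let $\chi_X$ be the character of the lift. Then
$[X,Y]=(\chi_X,\chi_Y)$ for $p$-permutation modules $X$ and $Y$. For a
$p$-element $x$, the function $s\mapsto\chi_X(xs)$ on the $p$-regular elements
of $C_G(x)$ is the Brauer character of $X(\langle x\rangle)$.}

\hd{2.2.Lemma} (Linckelmann \cite[Theorem 2.1]{Li1}){\bf.}
{\it Let $N$ induce a stable equivalence of Morita type between block algebras
$A'$ and $A$ over $k$ of positive defect.

{\rm(i)} $N$ is the direct sum of a projective bimodule and an indecomposable
one, and the latter induces the same stable equivalence.

{\rm(ii)} If $N$ is indecomposable and $T$ is a simple $A'$-module, then
$T\otimes_{A'}N$ is indecomposable and non-projective.

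{\rm(iii)} If $T\otimes_{A'}N$ is simple for all simple $T$, then $N$ induces a
Morita equivalence.}

\hd{2.3.Lemma} (\cite[Theorem 5]{ALR}, \cite{KL}, \cite[Theorem 3.1]{Li2}; see
\cite[\S2]{KMN}){\bf.}
{\it Let $A$ be a block algebra of $kG$ with an abelian defect group $P\ne1$.
Let $(P,e)$ be a maximal $A$-Brauer pair and $H=N_G(P,e)$. For $Q\le P$, define
$e_Q$ by $(Q,e_Q)\le(P,e)$.

{\rm(i)} The $(kC_H(Q)e,\,kC_G(Q)e_Q)$-bimodule $e\,kC_G(Q)\,e_Q$ has a unique
indecomposable summand $M_Q$ with vertex $\Delta P$. With $M=M_1$, we have
$e\,M(\Delta Q)\,e_Q\cong M_Q$.

{\rm(ii)} If $M_Q$ induces a Morita equivalence whenever $1<Q<P$, then $M$
induces a stable equivalence of Morita type between $kHe$ and $A$.}

\hd{2.4.Lemma} (see \cite[\S3]{WZ}){\bf.}
{\it If a $(kH,kG)$-bimodule $M$ is projective over $kH$, then
$(W\otimes_{kH}M)^*\cong W^*\otimes_{kH}M^*$ for every $kH$-module $W$.}

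\hd{2.5.Lemma.}
{\it Let $X$ be a self-dual module in a block whose simple modules are all
self-dual.

{\rm(i)} If $[X,X]=1$, then $X$ is simple.

{\rm(ii)} If each simple submodule of $X$ occurs only once as a composition
factor, then $X$ is semisimple.}

\pf
A simple submodule $S$ of $X$ is also a quotient of $X$. In (i) the composite
$X\to S\to X$ is non-zero, hence invertible. In (ii) the kernel of $X\to S$ is a
complement to $S$. So $\mathrm{rad}(X)$ has no simple submodule, and is zero.
\eop

\bigskip\noindent
Here is the criterion.

\hd{2.6.Proposition.}
{\it Let $A'$ and $A$ be block algebras over $k$ of positive defect, all of
whose simple modules are self-dual. Let $N$ be an indecomposable bimodule such
that $F=-\otimes_{A'}N$ is a stable equivalence of Morita type, and suppose that
$F(T)$ is self-dual for all simple $T$. Call a simple $A'$-module $T$
{\rm good} if $F(T)$ is simple.

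Let $X$ be a self-dual projective-free $A'$-module in which each simple module
that is not good occurs at most once as a composition factor. Write
$F(X)=Y\oplus\proj$ with $Y$ projective-free. If $[Y,Y]\le[X,X]$, then all
composition factors of $X$ are good.}

\pf
The functor $F$ is exact, and $F^\vee=-\otimes_AN^\vee$ is adjoint to it on both
sides.

\smallskip
{\it Step 1. There are submodules $X_1\subseteq X_2\subseteq X$ such that
$X_2/X_1$ is semisimple, and all composition factors of $X_1$ and $X/X_2$ are
good.}

Let $X_1$ be the largest submodule with only good composition factors. Let $X_0$
be the smallest submodule such that $X/X_0$ has only good composition factors.
Put $X_2=X_0+X_1$. An isomorphism $X^*\cong X$ identifies the map $X_0\to X/X_1$
with its dual, so its image $X_2/X_1$ is self-dual. By the choice of $X_1$, this
image has no good simple submodule. It is therefore semisimple by
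{\bf 2.5(ii)}.

\smallskip
{\it Step 2. $F(X)\cong Y$.}

Suppose that $P(S)$ is a summand of $F(X)$, where $S$ is simple. Assume first
that $S\cong F(T)$ for a simple $T$. Then $F^\vee(S)\cong T$ by {\bf 2.2(ii)},
and so
$$
[F(X),S]=[X,T]=\dim\sHom(X,T)=\dim\sHom(Y,S)=[Y,S].
$$
This is impossible, because $P(S)$ also contributes to the left-hand side.

Hence $S$ is a composition factor of neither $F(X_1)$ nor $F(X/X_2)$. The head
and the socle of $P(S)$ are both $S$, so $P(S)$ lies in $F(X_2)$ and meets
$F(X_1)$ trivially. Being injective, it is then a summand of $F(X_2/X_1)$. This
contradicts {\bf 2.2(ii)}, as $X_2/X_1$ is semisimple.

\smallskip
{\it Step 3. Counting homomorphisms.}

Write $N\otimes_AN^\vee\cong A'\oplus\Pi$ with $\Pi$ a projective bimodule. For
$A'$-modules $U$ and $W$, adjunction gives
$$
\rho(U,W):=[F(U),F(W)]-[U,W]=[U,\,W\otimes_{A'}\Pi]\ \ge\ 0 .
$$
The functor $-\otimes_{A'}\Pi$ is exact, and its values are projective, hence
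injective. So $\rho$ is additive on short exact sequences in each variable. By
Step 2, $\rho(X,X)=[Y,Y]-[X,X]\le0$. It follows that $\rho(T,T)=0$, that is,
$[F(T),F(T)]=1$, for every composition factor $T$ of $X$. Now $F(T)$ is simple
by {\bf 2.5(i)}.
\eop

\sect{3. $3$-Local structure for \HN\ and \HS}

\hd{3.1.Notation and assumption.}
Let $p=3$. We work over $k$ until \S7. In \S\S3--5 the pair $(G,A)$ stands
either for \HN\ and its block of defect $2$, or for \HS\ and its principal
block. In the numbering of \cite{Atlas}, $\mathrm{Irr}(A)$ consists of the
$\chi_i$ with
$$
i=8,10,19,32,33,37,43,49,50\ \ (\HN),\qquad
i=1,2,4,10,18,19,20,23,24\ \ (\HS).
$$
These characters are real, so all simple $A$-modules are self-dual.

Let $P\cong C_3\times C_3$ be a defect group of $A$. Put $H=N_G(P)$ and
$E=H/C_G(P)$, and let $B$ be the Brauer correspondent of $A$. Take any
$1\ne u\in P$, and put $Q=\langle u\rangle$. Some character in $A$ is non-zero
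at $u$. For \HN\ they all vanish on the class $3B$, and \HS\ has only one class
of elements of order $3$. Thus $u\in3A$, and $C_G(u)=Q\times C$ with $C$ as in
the following table \cite{Atlas}. The table also defines $K$, $d_1$ and $d_2$.
$$
\begin{array}{c|cccc}
G & C & K & d_1 & d_2\\ \hline
\HN & \mathcal A_9 & \mathcal A_6 & 27 & 189\\
\HS & \mathcal S_5 & \mathcal S_2 & 1 & 4
\end{array}
$$

\hd{3.2.Lemma.}
{\it {\rm(i)} $\mathrm{Br}_Q(1_A)$ is a block idempotent $e_Q$ of $kC$. Its
ordinary characters have degrees $d_1$, $d_2$, $d_1+d_2$, and its simple modules
have dimensions $d_1$, $d_2$. Moreover $P=Q\times R$, where $R\le C$ is a defect
group of $kCe_Q$ and is generated by a $3$-cycle.

{\rm(ii)} $C_G(P)=P\times K$ and $C_H(Q)=Q\times N_C(R)$.

{\rm(iii)} $E$ is transitive on $P-\{1\}$, and it is a Sylow $2$-subgroup
$SD_{16}$ of $\mathrm{GL}_2(3)$. The group $K$ is normal in $H$, and
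$H/K\cong L:=P\rtimes E$.}

\pf
(i) Since $P$ is abelian, every block of $C_G(Q)$ occurring in
$\mathrm{Br}_Q(1_A)$ has defect $2$, and one of them has defect group $P$. They
come from blocks of $C$ of defect $1$. The group $\mathcal A_9$ has just one
such block. For \HS\ only the principal block of $\mathcal S_5$ occurs, by
Brauer's third main theorem. In both cases the degrees are as stated, and a
$3$-cycle generates a defect group.

(ii) This follows from (i).

(iii) Let $1\ne v\in P$, and choose $g\in G$ with $v^g=u$. Part (i) applies to
$P^g$ as well as to $P$, so these groups are conjugate in $C_G(u)$. Hence $v$ is
conjugate to $u$ in $H$. By (ii), the stabiliser of $u$ in $E$ has order
$|N_C(R):C_C(R)|=2$, so $|E|=16$. Finally $K=O^3(C_G(P))$, and $H/K$ splits over
$P$ by the Schur-Zassenhaus theorem.
\eop

\hd{3.3.Lemma.}
{\it Let $(P,e)$ be a maximal $A$-Brauer pair. Then $H=N_G(P,e)$ and $B=kHe$.
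There is a self-dual $kH$-module $\St$, with $P$ acting trivially, such that
$V\mapsto\St\otimes_kV$ is a Puig equivalence from $kL$ to $B$. We may replace
$\St$ by $\St\otimes\lambda$ for any linear character $\lambda$ of $E$.}

\pf
The idempotent $e$ belongs to a block of $K$ of defect zero. For \HS\ this is
the principal block, and we let $\St$ be the trivial module. For \HN\ it is the
unique such block of $\mathcal A_6$, that of the Steinberg module. Then we let
$\St$ be the $9$-dimensional summand of the permutation module of $H$ on the ten
Sylow $3$-subgroups of $K$.

In both cases $e$ is $H$-stable and $\St$ extends the simple $kKe$-module. So
the functor is a Morita equivalence by Clifford theory. Its bimodule is induced
from $\St$, viewed as a module for $\{(hK,h)\mid h\in H\}\le L\times H$. It is
splendid because $\St$ lies in $B$, hence is $P$-projective, and $P$ acts
trivially on it. All this holds for $\St\otimes\lambda$ too, since
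$\lambda^2=1$.
\eop

\hd{3.4.Notation.}
Let $z$ be the central involution of $E$, and let $\langle t\rangle=C_E(u)$.
Then $D=N_E(Q)=\langle z,t\rangle$ is a four-group. The simple $kL$-modules are
those of $SD_{16}$, namely:
\begin{itemize}
\item $1a$ (trivial) and $1b$, on which $z$ and $t$ act as $1$;
\item $1c$ and $1d$, on which $z$ acts as $1$ and $t$ as $-1$;
\item $2a$, on which $z$ acts as $1$, and $2b\not\cong2c=2b^*$. Here $t$ has
trace $0$.
\end{itemize}
Put $V_i=\mu_i{\uparrow}_{QD}^L$ for $i=1,\dots,4$. Here $\mu_i$ is the linear
character of $QD$ whose values at $(z,t)$ are $(1,1)$, $(1,-1)$, $(-1,-1)$,
$(-1,1)$, respectively. These four modules are self-dual. The {\it type} of a
$p$-permutation $kL$-module $V$ is the pair $(m,n)$ with $\chi_V(u)=m+n$ and
$\chi_V(ut)=m-n$.

\hd{3.5.Lemma.}
{\it {\rm(i)} The non-projective trivial source $kL$-modules and their types are
$$
\begin{array}{c|c|c|c|c}
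1a,\ 1b & 1c,\ 1d & 2a,\ 2b,\ 2c & V_1,\ V_4 & V_2,\ V_3\\ \hline
(1,0) & (0,1) & (1,1) & (2,1) & (1,2)
\end{array}
$$

{\rm(ii)} Among the $V_i$, only $V_1$ maps onto $1a$ or $1b$. Moreover $V_1$
maps onto $2a$, and $V_2$ maps onto $1c$.}

\pf
(i) Those with vertex $P$ are the simple modules, as $P$ is a normal Sylow
subgroup. The others are summands of $k{\uparrow}_Q^L=V_1\oplus\dots\oplus V_4$.
The restriction of $V_i$ to $P$ is the sum of the four non-isomorphic
indecomposable modules $k{\uparrow}_{Q'}^P$ with $|Q'|=3$. These are permuted
transitively by $E$, so $V_i$ is indecomposable. The formula for induced
characters gives $\chi_{V_i}(u)=3$ and $\chi_{V_i}(ut)=\mu_i(t)$.

(ii) This is Frobenius reciprocity.
\eop

\sect{4. Characters of $3$-permutation modules for \HN\ and \HS}

\hd{4.1.Notation.}
We name six characters in $A$. The table shows their degrees and their values at
$u$ \cite{Atlas}.
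$$
\begin{array}{c|cccccc}
 & \xi_1&\xi_2&\xi_3&\xi_4&\xi_5&\xi_6\\ \hline
\HN & 8910&16929&270864&1185030&1575936&4561920\\
\HS & 1&154&22&1408&770&2750\\ \hline
\text{value at }u & d_1&d_1&d_2&d_2&d_1+d_2&d_1+d_2
\end{array}
$$
For \HS\ the simple $A$-modules are $1$, $22$, $154$, $321$, $748$, $1176$ and
$1253$, and modulo $3$ we have \cite{Hu}
\begin{equation}\label{dec}
\xi_4=1+154+1253,\qquad \xi_5=22+748,\qquad \xi_6=321+1176+1253 .
\end{equation}

\hd{4.2.Character data.}
We quote the following components in $A$ of induced characters. The character
induced is the trivial one, except for $2.\HS.2$, where it is the non-trivial
linear character.
$$
\begin{array}{l|l}
\multicolumn{2}{c}{\HN}\\ \hline
\mathcal A_{12} & \xi_1+\xi_2\\
2.\HS.2 & \xi_3\\
\mathcal A_{11} & \xi_1+\xi_2+\xi_4\\
U_3(8).3 & \xi_3+\xi_4+\xi_5+\xi_6
\end{array}
\qquad\qquad
\begin{array}{l|l}
\multicolumn{2}{c}{\HS}\\ \hline
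\mathcal S_8 & \xi_1+\xi_2\\
M_{22} & \xi_1+\xi_3\\
4.2^4{:}\mathcal S_5 & \xi_1+\xi_2+\xi_4\\
M_{11} & \xi_1+\xi_3+\xi_5
\end{array}
$$
For the permutation characters see \cite{Atlas} and \cite{BL}. Each entry is a
matter of scalar products in the ordinary character tables of \cite{CTblLib}.
The last three entries for \HN\ are also recorded in \cite[\S4]{KM}.

We need one more induced character of \HS. It too can be read from
\cite{CTblLib}, but we derive it by hand.

\hd{4.3.Lemma.}
{\it Let $G=\HS$, $x\in4A$ and $J=N_G(\langle x\rangle)=4.2^4{:}\mathcal S_5$.
Let $\varepsilon$ be the linear character of $J$ with kernel $C_G(x)$, and put
$\theta=\varepsilon{\uparrow}^G$. Then $\theta{\cdot}1_A=\xi_4+\xi_6$.}

\pf
The permutation character of $G$ on the cosets of $J$ is
$$
\pi=1+77+154+175+693+825+1056+1386+1408 ,
$$
of degree $5775$. It agrees with $\theta$ on elements of odd order. So the
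components of $\pi$ and $\theta$ in the $2$-block $\{896,896,1408,3200\}$ have
the same degree, and $\xi_4$ occurs in $\theta$.

The values of $\pi$ show that $J$ has $111$, $200$, $320$, $640$ elements in the
classes $2A$, $2B$, $3A$, $6A$. There $\xi_6$ takes the values $-50$, $-10$,
$5$, $-1$, and it is non-negative on the rest of $J$. The class multiplication
coefficient for $(2A,2B,4A)$ is $80$, so at least $80$ elements of each of $2A$
and $2B$ invert $x$. Hence
$$
\sum_{g\in C_G(x)}\xi_6(g)\ \ge\ 2750-50\cdot31-10\cdot120+5\cdot320-640\ >\ 0 .
$$
Thus $\xi_6$ occurs in $1_{C_G(x)}{\uparrow}^G=\pi+\theta$, and so in $\theta$.

We may assume that $u\in J$. The $320$ elements of order $3$ in $J$ are
conjugate in $J$, so $C_J(u)=Q\times D_8$ with $D_8\le C=\mathcal S_5$. On $D_8$
the kernel of $\varepsilon$ is $\langle x\rangle$. For $3$-regular $s\in C$ we
have $\theta(us)=(\varepsilon{\downarrow}_{D_8}){\uparrow}^C(s)$. This character
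of $C$ has degree $15$ and contains the character of degree $6$, which has
defect zero. By Brauer's second main theorem,
$(\theta{\cdot}1_A)(u)\le9=(\xi_4+\xi_6)(u)$.

Now $\theta{\cdot}1_A-\xi_4-\xi_6$ has degree at most $1617$. Every irreducible
character in $A$ of degree at most $1617$ is positive at $u$. So the difference
is zero.
\eop

\hd{4.4.Lemma.}
{\it For both groups, $\xi_4$ is reducible modulo $3$, and there are self-dual
$p$-permutation $A$-modules with characters
$$
\xi_1+\xi_2,\qquad \xi_3,\qquad \xi_1+\xi_2+\xi_4,\qquad
\xi_3+\xi_4+\xi_5+\xi_6 .
$$}

\pf
For \HN\ the modules are given by {\bf 4.2}. The character
$1_{\mathcal A_{11}}{\uparrow}^{\mathcal A_{12}}-1_{\mathcal A_{12}}$ has a
trivial constituent modulo $3$. Inducing to $G$, we see that $\xi_4$ contains
$\xi_1+\xi_2$ modulo $3$.

For \HS, the indices of $M_{22}$ and $M_{11}$ are prime to $3$, so the trivial
module splits off from these two permutation modules. Now use {\bf 4.2},
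{\bf 4.3} and \eqref{dec}.
\eop

\sect{5. Stable equivalence between $A$ and $B$}

\hd{5.1.Lemma.}
{\it In the notation of {\bf 2.3}, $M(\Delta Q)\cong M_Q$, and this bimodule
induces a Morita equivalence. Hence $M$ induces a stable equivalence of Morita
type between $B$ and $A$. Moreover $M\cong M^*$.}

\pf
The isomorphism follows from {\bf 2.3(i)} and {\bf 3.2(i)}. By {\bf 3.2(ii)} we
have $M_Q=kQ\otimes_k\overline M$, where $\overline M$ is the summand of
$e\,kC\,e_Q$ with vertex $\Delta R$. Since $|R|=3$, Lemma {\bf 2.3(ii)} shows
that $\overline M$ induces a stable equivalence between $kN_C(R)e$ and $kCe_Q$.

Both blocks have a Brauer tree with two edges and no exceptional vertex, so in
both $\Omega^2$ interchanges the two simple modules. The simple $kCe_Q$-module
of dimension $d_1$ has trivial source. Indeed, it is the trivial module of
$\mathcal S_5$, or a summand of the permutation module of $\mathcal A_9$ on
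$2$-subsets. By {\bf 2.2(ii)} its image is a non-projective trivial source
module in a block with normal defect group of order $3$, and so it is simple.
Applying $\Omega^2$, we see that the other simple module has a simple image too.
By {\bf 2.2(iii)}, $\overline M$ induces a Morita equivalence, and hence so does
$M_Q$.

As $u$ was arbitrary, {\bf 2.3(ii)} applies to $M$. Finally $e\,kG\,1_A$ is
self-dual, and therefore so is its unique summand with vertex $\Delta P$.
\eop

\hd{5.2.Notation.}
For a $kL$-module $V$ put $\Gamma(V)=(\St\otimes_kV)\otimes_BM$. If $V$ is
indecomposable and non-projective, let $\wt V$ be the non-projective
indecomposable summand of $\Gamma(V)$.

By {\bf 3.3} and {\bf 5.1}, $V\mapsto\wt V$ is a bijection onto the
non-projective indecomposable $A$-modules, and it preserves $\sHom$. It commutes
with duality by {\bf 2.4}. Since $M$ is a summand of $kG$, the module $\wt V$
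has trivial source if and only if $V$ has.

\hd{5.3.Lemma.}
{\it After replacing $\St$ by $\St\otimes1c$ if necessary, we have
$\chi_{\wt V}(u)=md_1+nd_2$ for every non-projective trivial source $kL$-module
$V$ of type $(m,n)$.}

\pf
This is the usual calculation for isotypies \cite{Br1}. Put $W=\St\otimes V$.
Projective characters vanish at $u$, so
$$
\chi_{\wt V}(u)=\frac1{|H|}\sum_{h\in H}\chi_W(h)\,\chi_M(h,u)
=\frac1{|C_H(u)|}\sum_{s}\chi_W(us)\,\chi_M(us,u),
$$
where $s$ runs through the $3$-regular elements of $C_H(u)$. For the second
equality, note that $M$ has vertex $\Delta P$. So $\chi_M(h,u)=0$ unless the
$3$-part of $h$ lies in $P-\{1\}$, which is the $H$-class of $u$.

By {\bf 2.1} and {\bf 5.1}, $s\mapsto\chi_M(us,u)$ is the Brauer character of
the projective $kC_H(Q)$-module $M_Q$. The function $s\mapsto\chi_W(us)$ is the
Brauer character of $m$ copies of $\St$ and $n$ copies of $\St\otimes1c$.
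Tensoring over $kC_H(Q)$, we get
$$
\chi_{\wt V}(u)=m\dim(\St\otimes M_Q)+n\dim\big((\St\otimes1c)\otimes M_Q\big).
$$
Now $\St$ and $\St\otimes1c$ restrict to the two simple $kC_H(Q)e$-modules. By
{\bf 5.1} the two dimensions are $d_1$ and $d_2$, in some order.
\eop

\hd{5.4.Proposition.}
{\it The module $\St$ can be chosen so that the following hold.

{\rm(i)} $\wt{1a}$, $\wt{1b}$ and $\wt{1c}$ are simple. The first two have
characters $\xi_1$ and $\xi_2$ in some order, and the third has character
$\xi_3$.

{\rm(ii)} $\wt V_1$ has character $\xi_1+\xi_2+\xi_4$.

{\rm(iii)} $\wt V_2\oplus\wt V_3$ has character $\xi_3+\xi_4+\xi_5+\xi_6$.}

\pf
Choose $\St$ as in {\bf 5.3}, and consider an indecomposable summand of one of
the four modules in {\bf 4.4}. It is self-dual, because their characters are
multiplicity-free with real constituents. It is not projective, because its
character is positive at $u$. So it is $\wt V$ for a self-dual $V$ listed in
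{\bf 3.5(i)}.

Since $d_2>2d_1$, the numbers $md_1+nd_2$ with $0\le m\le2$ are distinct. By
{\bf 5.3} and {\bf 4.1}, the type of $V$ is therefore a sum over the
constituents of $\chi_{\wt V}$, in which
$$
\xi_1,\xi_2\ \text{ count as }(1,0),\qquad
\xi_3,\xi_4\ \text{ as }(0,1),\qquad
\xi_5,\xi_6\ \text{ as }(1,1).
$$
If $\chi_{\wt V}$ is irreducible, then $\wt V$ is simple by {\bf 2.1} and
{\bf 2.5(i)}. In particular $\chi_{\wt V}\ne\xi_4$, by {\bf 4.4}.

(i) The type $(2,0)$ does not occur in {\bf 3.5(i)}. So the first module in
{\bf 4.4} splits, and it is $\wt{1a}\oplus\wt{1b}$. The second is $\wt{1c}$ or
$\wt{1d}$. Replacing $\St$ by $\St\otimes1b$ interchanges $\wt{1a}$ with
$\wt{1b}$ and $\wt{1c}$ with $\wt{1d}$, and it preserves {\bf 5.3}. So we may
assume that the second module is $\wt{1c}$.

(ii) Let $\wt V$ be the summand of the third module which involves $\xi_4$. It
also involves $\xi_1$ or $\xi_2$, so by {\bf 2.1} it maps onto $\wt{1a}$ or
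$\wt{1b}$. This map is non-zero in the stable category. Hence $V$ maps onto $1a$
or $1b$, and it is neither of them. By {\bf 3.5(ii)}, $V=V_1$. This has type
$(2,1)$, so $\wt V$ is the whole module.

(iii) Let $\wt V$ be the summand of the fourth module which involves $\xi_4$. It
has a further constituent, so its type $(m,n)$ has $n\ge2$. Thus $V$ is $V_2$ or
$V_3$, and $\chi_{\wt V}=\xi_4+\xi_j$ with $j\in\{5,6\}$. By {\bf 3.5(ii)} we
have $[\wt V_2,\wt{1c}]\ne0$, so $\wt V_2$ involves $\xi_3$. Hence $V=V_3$.

A complement to $\wt V_3$ has character $\xi_3+\xi_i$, where $\{i,j\}=\{5,6\}$.
Suppose that it is decomposable. Then $\xi_i$ is the character of $\wt{2a}$,
since $2a$ is the only self-dual module of type $(1,1)$. But
$[\wt V_1,\wt{2a}]\ne0$ by {\bf 3.5(ii)}, whereas $\xi_i$ does not occur in
$\xi_1+\xi_2+\xi_4$. So the complement is indecomposable of type $(1,2)$. It is
not $\wt V_3$, so it is $\wt V_2$.
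\eop

\sect{6. Images of simples via the functor $F$}

\hd{6.1.Notation.}
From now on $G=\HN$ and $G'=\HS$, and a prime marks the objects attached to
$G'$. By {\bf 3.2(iii)} we may identify $P'$ with $P$ in such a way that $E'=E$
and $u'=u$. Then $L'=L$.

Choose $\St$ and $\St'$ as in {\bf 5.4}, and let $\mathfrak M$ and
$\mathfrak M'$ be the bimodules which induce $\Gamma$ and $\Gamma'$. By
{\bf 2.2(i)}, the $(A',A)$-bimodule $\mathfrak M'^\vee\otimes_{kL}\mathfrak M$
has a unique non-projective indecomposable summand $N$. Put
$F=-\otimes_{A'}N$. This is a stable equivalence of Morita type, and
\begin{equation}\label{F}
F(\wt V')\cong\wt V\oplus\proj
\end{equation}
for every non-projective indecomposable $kL$-module $V$.

\hd{6.2.Lemma.}
{\it $F(T)$ is simple for every simple $A'$-module $T$.}

\pf
By \eqref{F}, {\bf 5.2} and {\bf 2.2(ii)}, each $F(T)$ is self-dual. So
{\bf 2.6} applies to $F$. The modules $1$, $154$ and $22$ are good, by
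{\bf 5.4(i)}, \eqref{F} and {\bf 2.2(ii)}.

Take $X=\wt V_1'$, so that $Y=\wt V_1$. By {\bf 5.4(ii)} and {\bf 2.1} we have
$[X,X]=3=[Y,Y]$. By \eqref{dec} the composition factors of $X$ are
$$
1,\ 1,\ 154,\ 154,\quad 1253 .
$$
Hence $1253$ is good.

Now take $X=\wt V_2'\oplus\wt V_3'$, so that $Y=\wt V_2\oplus\wt V_3$. By
{\bf 5.4(iii)} and {\bf 2.1} we have $[X,X]=4=[Y,Y]$. The composition factors of
$X$ are
$$
1,\ 154,\ 22,\ 22,\ 1253,\ 1253,\quad 321,\ 748,\ 1176 .
$$
The first six are good, and each of the last three occurs once. Hence these
three are good as well.
\eop

\sect{7. Proof of main results}

\hd{7.1.Lemma.}
{\it Let $G_1,G_2,G_3\in\{G,H,L,H',G'\}$. The tensor product over $kG_2$ of a
splendid $(kG_1,kG_2)$-bimodule and a splendid $(kG_2,kG_3)$-bimodule is
splendid.}

\pf
By Mackey's formula, the product is a summand of a sum of permutation modules.
Their point stabilisers have the form $\{(y,y^g)\mid y\in P_0\}$, where
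$g\in G_2$ and $P_0,P_0^g\le P$. By {\bf 3.2(iii)} the map $y\mapsto y^g$ on
$P_0$ is induced by an element of $E$, and hence by an element of $G_3$. So each
stabiliser is conjugate to a subgroup of $\Delta P$.
\eop

\hd{7.2.Proof of 1.4.}
By {\bf 6.2} and {\bf 2.2(iii)}, $N$ induces a Morita equivalence over $k$. By
{\bf 3.3} and {\bf 7.1}, $N$ is splendid. Its lift to $\cO$ given by {\bf 2.1}
is splendid, and induces a Morita equivalence by Nakayama's lemma.
\eop

\hd{7.3.Proof of 1.3.}
Okuyama's theorem (\cite[Example 4.8]{Ok1}, \cite[Corollary 2]{Ok2}; see
\cite[Theorem 0.2]{KK}) states that the principal $3$-block $A'$ of \HS\ is
splendidly Rickard equivalent to its Brauer correspondent $B'$. With {\bf 7.2}
and {\bf 3.3} this gives a chain of equivalences over $k$:
$$
A\ \overset{\text{Puig}}{\sim}\ A'\
\overset{\text{splendid Rickard}}{\sim}\ B'\
\overset{\text{Puig}}{\sim}\ kL\ \overset{\text{Puig}}{\sim}\ B .
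$$
The composite is a splendid Rickard equivalence by {\bf 7.1}. It lifts to $\cO$
by \cite[Theorem 5.2]{Ri}.
\eop

\hd{7.4.Proof of 1.5.}
Both conjectures hold for blocks with cyclic defect groups \cite{Ro}. The Sylow
$p$-subgroups of \HN\ are cyclic for $p\ge7$ and non-abelian for $p\le5$. The
only non-principal blocks with non-cyclic defect groups are $A$ and a $2$-block
with semidihedral defect groups; see \cite{Atlas} and \cite[Lemma 4.2]{AO}. So
{\bf 1.3} covers the one remaining case.
\eop

\end{document}
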